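\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Rational homology disk smoothings in all dimensions]
{Quotient constructions of rational homology disk smoothings in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wahl constructed rational homology disk (``$\Q$HD'') smoothings of surface
singularities with non-abelian fundamental group, by dividing the cones over
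three toric surfaces by metacyclic groups. We determine what this construction
produces in every dimension. In each even dimension it gives infinitely many
$\Q$HD Milnor fibres with non-abelian fundamental group, and we list all the
groups and equations that arise from projective space. This classifies the
$\Q$HD smoothings whose total space is a quotient singularity. The only other
toric manifolds that can be used, with any finite group and in any dimension,
are the quadric surface and the sextic del Pezzo surface. In particular the
construction gives nothing in odd dimension. We also find Galois conjugate
$\Q$HD smoothings whose Milnor fibres are not diffeomorphic.
\end{abstract}
\maketitle

\begin{center}\textbf{Introduction}\end{center}

Let $(V,0)$ be a normal isolated singularity of dimension $n\ge2$, and let
$f:(\mathcal V,0)\to(\C,0)$ be a smoothing of it. The Milnor fibre is a Stein
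domain of real dimension $2n$, bounded by the link of $V$. One speaks of a
\emph{$\Q$HD smoothing} when the Milnor fibre has the rational homology of a
point. A singular hypersurface never has one.

Examples can be obtained by the \emph{quotient construction}. Its input is a
triple $(\cZ,G,f)$. Here $(\cZ,0)$ is a normal germ of dimension $n+1$, smooth
away from $0$; the finite group $G\neq1$ acts on it, freely away from $0$; and
$f$ is an invariant function with $f(0)=0$ and no critical point on
$\cZ-\{0\}$. If $M$ is the Milnor fibre of $f$, then $f:\cZ/G\to\C$ smooths
$V=f^{-1}(0)/G$, with Milnor fibre $M/G$. We call $(\cZ,G,f)$ a
\emph{$\Q$HD triple} if $M/G$ is a $\Q$HD. In that case $\chi(M)=|G|$.

For $n=2$, Stipsicz, Szab\'o and Wahl \cite{SSW} found two series of $\Q$HD
triples with $G$ non-abelian, called $\mathcal A^4$ and $\mathcal B^4$. The
main theorem of Wahl's paper \cite{W} supplies a third, $\mathcal C^4$. The
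spaces $\cZ$ are the cones over $\PP^2$, over $\PP^1\times\PP^1$, and over the
del Pezzo surface $S_6$ of degree $6$. The surface case has since been
completed. Bhupal and Stipsicz \cite{BS} listed the weighted homogeneous
graphs, and Beke, Park, Shin and Stipsicz \cite{BPSS} proved that there are no
others. Artal Bartolo and Wahl \cite{AW} computed the remaining fundamental
groups, and Park and Shin \cite{PS} gave equivariant equations for every
family.

We study the construction for arbitrary $n$, and begin with the examples. Let
$d$ and $k$ be odd positive integers, and put $s=dk$. Let $a_1,\dots,a_k\ge2$
be integers, extended by $a_{i+k}=a_i$; when $s=1$ we also allow $a_1=1$. Put
$P=a_1\cdots a_k$, and assume that \emph{every prime factor of $d$ divides
$P+1$}. Write
$$N=P^d+1,\qquad m=\frac{N}{d(P+1)},$$
$$G(d,P)=\langle\, S,T\mid S^m=T^{d(P+1)}=1,\ TST^{-1}=S^{-P}\,\rangle .$$
For an $N$th root of unity $u$, let $D_u$ be the diagonal $s\times s$ matrix
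with entries $u_1=u$, $u_{i+1}=u_i^{-a_i}$. Let $U$ be the shift
$(Ux)_i=x_{i+k}$, with indices in $\Z/s$.

\begin{theoremi}\label{T1}
Let $w$ be a primitive $N$th root of unity. Consider
\begin{enumerate}
\item the group $G\subset GL(s,\C)$ generated by $D_w^d$ and $T=D_wU$;
\item a representation $Y$ of $G$ of even dimension, possibly zero, which is
free off the origin and has an invariant non-degenerate quadratic form $q$;
\item the function
$f=X_1^{a_1}X_2+X_2^{a_2}X_3+\dots+X_s^{a_s}X_1+q$ on
$\C^s\oplus Y=\C^{n+1}$, where $n\geq 2$.
\end{enumerate}
Then $(\C^{n+1},G,f)$ is a $\Q$HD triple, and $\pi_1(M/G)\cong G\cong G(d,P)$.
This group is non-abelian unless $d=1$ or $(d,P)=(3,2)$.
\end{theoremi}

For $n=2$ these are the cyclic quotients $p^2/(pq-1)$, the family
$\mathcal W$, and the family $\mathcal A^4$ (where $d=3$ and $P=3p-1$). The
choice $d=n+1$ gives infinitely many non-abelian groups in each even dimension.
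The first new one is $G(5,4)=\Z/41\rtimes\Z/25$, acting on a quintic in $\C^5$.
We claim no novelty for the cyclic examples $d=1$, which are close relatives of
Koll\'ar's rational homology projective spaces \cite{Ko}. The invariance of
such polynomials under metacyclic groups, in any number of variables, was noted
in \cite[Lemma 1.5]{W}.

Our main result is the converse. It makes no assumption on the structure of $G$
or on the form of $f$.

\begin{theoremi}\label{T2}
Let $Z$ be a smooth projective toric variety of dimension $n\ge2$, and $\cZ$
its cone with respect to a primitive ample line bundle. Let $(\cZ,G,f)$ be a
$\Q$HD triple, with $G$ acting by graded automorphisms. Then $n$ is even, and
one of the following holds.
\begin{enumerate}
\item $Z=\PP^n$, and in suitable holomorphic coordinates $(G,f)$ is one of the
pairs of Theorem \ref{T1}.
\item $n=2$, and $Z$ is $\PP^1\times\PP^1$ or $S_6$.
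\end{enumerate}
\end{theoremi}

Primitivity is no restriction, since one can pass to the universal cover of
$\cZ-\{0\}$. Thus $\mathcal A^4$ is the first term of a series running through
all even dimensions, while $\mathcal B^4$ and $\mathcal C^4$ are exceptional.
Part (1) classifies the $\Q$HD smoothings whose total space is a quotient
singularity. Their fundamental groups, in even dimension $n$, are exactly the
$G(d,P)$ with $d\mid n+1$ (Corollary \ref{groups}).

In Wahl's examples $G$ normalizes the torus, and acts on the fan through a
cyclic group. Under a hypothesis of this kind $Z$ need not be smooth.

\begin{theoremi}\label{T3}
Let $(\cZ,G,f)$ be a $\Q$HD triple, with $\cZ$ any isolated toric singularity
such that $\cZ-\{0\}$ is simply connected. Suppose that $G$ normalizes the
torus and acts on its lattice through an abelian group. Then either the triple
is one of those in Theorem \ref{T1}, or $\cZ$ is the cone over the quadric
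surface or over $S_6\subset\PP^6$.
\end{theoremi}

The root of unity $w$ matters. For $\mathcal A^4$ there are two choices, which
give different smoothings \cite[Theorem 2.4]{W}. They are complex conjugate, so
the Milnor fibres are diffeomorphic. In higher dimension the choice is visible
in the differential topology.

\begin{theoremi}\label{T4}
In Theorem \ref{T1}, let $d\ge5$ be prime, $k=1$ and $Y=0$. As $w$ varies, the
Milnor fibres are Galois conjugate affine varieties with isomorphic fundamental
groups, and they fall into exactly $(d-1)/2$ diffeomorphism types.
\end{theoremi}

We do not know whether the word ``abelian'' can be deleted from Theorem
\ref{T3}. Nor do we know whether a $\Q$HD smoothing of some other kind exists
in odd dimension.

Section 1 constructs the examples. Section 2 shows that there are no others on
$\C^{n+1}$, by extracting from $f$ an invariant part whose Milnor number is
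already as large as possible. Section 3 proves Theorem \ref{T4}. In Section 4
the Hodge index theorem turns the $\Q$HD condition into a restriction on the
fan of $Z$. This is applied in Sections 5 and 6 to prove Theorems \ref{T2} and
\ref{T3}.

\section{Klein polynomials and their groups}

A representation is \emph{fixed-point free} if the group acts freely off the
origin. We write $\boldsymbol\mu_N$ for the group of $N$th roots of unity. An
isolated critical point in $s$ variables, with Milnor number $\mu$, has as
Milnor fibre a bouquet of $\mu$ spheres of dimension $s-1$. If it is weighted
homogeneous of degree $1$ with weights $q_i$, then $\mu=\prod(1/q_i-1)$
\cite{MO}.

\begin{lemma}\label{loop}
Let $s\ge1$ and $a_1,\dots,a_s\ge2$ be arbitrary, and let
$K=\sum_{i\in\Z/s}c_iX_i^{a_i}X_{i+1}$ with all $c_i\ne0$. Rescaling the
variables makes all $c_i=1$. The polynomial $K$ has a unique system of weights,
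these are positive, and $K$ has an isolated critical point with
$\mu=a_1\cdots a_s$.
\end{lemma}
\begin{proof}
The case $s=1$ is clear. The exponent matrix has determinant
$\prod a_i-(-1)^s\neq0$, which gives the rescaling and the uniqueness. The
weights satisfy $q_i=(1-q_{i+1})/a_i$. They are positive because each map
$t\mapsto(1-t)/a_i$ sends $[0,1/2]$ into $(0,1/2]$.

At a critical point, the equations $X_i\,\partial K/\partial X_i=0$ force every
monomial of $K$ to vanish. If $X_i\ne0$ there, then $X_{i+1}=0$, and so
$\partial K/\partial X_{i+1}=c_iX_i^{a_i}\ne0$, a contradiction. Finally
$\mu=\prod(1-q_{i+1})/q_i=\prod a_i$.
\end{proof}

We call $K$ a \emph{Klein polynomial}.

\begin{lemma}\label{arith}
\begin{enumerate}
\item If $b\ge3$ is odd and $P\ge2$, then $P^b+1>b(P+1)$, except that equality
holds for $(b,P)=(3,2)$.
\item If $d$ is odd and all its prime factors divide $P+1$, then
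$m=(P^d+1)/(d(P+1))$ is an integer prime to $d(P+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), use
$(P^b+1)/(P+1)=1+(P-1)(P+P^3+\dots+P^{b-2})$. For (2), use the elementary
formula $v_p(P^d+1)=v_p(P+1)+v_p(d)$, valid for odd $d$ and every prime
$p\mid P+1$.
\end{proof}

Return to the data of the Introduction, and let $K=\sum X_i^{a_i}X_{i+1}$.
Since $s$ is odd, the diagonal matrices preserving $K$ form the cyclic group
$\Delta=\{D_u\mid u\in\boldsymbol\mu_N\}$. It is fixed-point free, because the
$a_i$ are prime to $N$. The shift $U$ has order $d$ and preserves $K$. Since
$k$ is odd we have $u_{i+k}=u_i^{-P}$, and therefore
\begin{equation}\label{rel}
UD_uU^{-1}=D_u^{-P},\qquad (D_uU)^d=D_u^{N/(P+1)} .
\end{equation}

\begin{proposition}\label{group}
The group $G=\langle D_w^d,T\rangle$ has order $N$, is isomorphic to $G(d,P)$,
and is fixed-point free on $\C^s$. Its commutator subgroup is cyclic of order
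$m$.
\end{proposition}
\begin{proof}
By \eqref{rel}, $T$ normalizes $\langle D_w^d\rangle$, and $T^d=D_w^{dm}$ lies
in this group and has order $P+1$. No smaller positive power of $T$ is
diagonal. Hence $|G|=N$, and $T$ has order $d(P+1)$. The element
$S=D_w^{d(P+1)}$ has order $m$. Lemma \ref{arith}(2) now gives
$G=\langle S\rangle\rtimes\langle T\rangle\cong G(d,P)$. The commutator
subgroup is $\langle S^{P+1}\rangle=\langle S\rangle$.

For freeness it is enough to show that an element of prime order $p$ lies in
$\Delta$. This is clear if $p\nmid d$. If $p\mid d$, then $\langle T\rangle$
contains a Sylow $p$-subgroup of $G$. Since $p\mid P+1$, the elements of order
$p$ in $\langle T\rangle$ lie in $\langle T^d\rangle\subset\Delta$. So do their
conjugates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The group $G$ is fixed-point free on $\C^s\oplus Y$ and preserves $f$. By Lemma
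\ref{loop}, $\mu(f)=P^d$. As $n$ is even, $\chi(M)=P^d+1=|G|$, so
$\chi(M/G)=1$. The reduced rational homology of $M/G$ lies in degree $n$, and
hence vanishes. Since $M$ is simply connected, $\pi_1(M/G)\cong G$. By Lemma
\ref{arith}(1), $m=1$ only when $d=1$ or $(d,P)=(3,2)$.
\end{proof}

\section{Smoothings whose total space is a quotient singularity}

In the next four statements, $s$ is odd, $G\subset GL(s,\C)$ is fixed-point
free, and $f\in\mathfrak m^3$ is an invariant germ with an isolated critical
point and $\mu(f)=|G|-1$.

\begin{lemma}\label{jac}
Every invariant germ vanishing at $0$ has the form $\xi(f)$, for an invariant
vector field $\xi$.
\end{lemma}
\begin{proof}
Each $g\ne1$ has Lefschetz number $0$ on $M$. So the reduced cohomology
$\tilde H^{s-1}(M;\C)$ is the regular representation minus the trivial one. By
a theorem of Wall \cite{Wa}, it is also the Jacobian algebra of $f$ tensored
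with a one-dimensional character. The invariants of the Jacobian algebra are
therefore just the constants. Thus the germ is $\xi(f)$ for some $\xi$, which
we average over $G$.
\end{proof}

\begin{lemma}\label{wh}
There are coordinates in which $f$ is weighted homogeneous of degree $1$, with
weights $0<q_i<1/2$, and $G$ acts linearly, preserving the weights.
\end{lemma}
\begin{proof}
By Lemma \ref{jac}, $f$ belongs to its Jacobian ideal. As
$f\in\mathfrak m^3$, Saito's theorem \cite{Sa} gives coordinates and weights as
stated, apart from the assertion about $G$. Let $\theta$ be the Euler field in
these coordinates, and $\xi$ its average over $G$.

The field $\xi-\theta$ kills $f$. It is therefore a combination of the fields
$f_i\partial_j-f_j\partial_i$, which have weight $1-q_i-q_j>0$. So $\xi$
preserves the weight filtration, and acts on its graded pieces by distinct
scalars. In particular it is diagonalizable on every space of jets. By the
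Poincar\'e--Dulac theorem there are holomorphic coordinates with
$\xi=\sum q_iX_i\partial_i$.

The group $G$ preserves each eigenspace of $\xi$ on $\mathfrak m$. Choose in
each a $G$-stable complement to its intersection with $\mathfrak m^2$. Bases of
these complements are the required coordinates, since $\xi(f)=f$.
\end{proof}

\begin{lemma}\label{mono}
All Sylow subgroups of $G$ are cyclic. There is a cyclic normal subgroup $C$,
with $G/C$ cyclic of some order $d$, such that every irreducible fixed-point
free representation of $G$ is induced from a character of $C$. In Lemma
\ref{wh} one may assume that $C$ is diagonal and that $G/C$ permutes the
coordinate lines freely.
\end{lemma}
\begin{proof}
The Sylow subgroups of a fixed-point free group are cyclic or generalized
quaternion \cite[\S5.3]{Wo}. The second case does not occur, because
fixed-point free representations of the quaternion group $Q_8$ have even
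dimension. The second assertion is then \cite[Theorem 5.5.6]{Wo}; see also
\cite[\S1]{W}. If $G$ is cyclic, it holds with $C=G$. For the last assertion,
decompose the span of the coordinates of each weight into irreducible
representations.
\end{proof}

The next argument uses the graph of monomials $X_i^aX_j$, familiar from the
classification of weighted homogeneous functions \cite{KS}.

\begin{proposition}\label{klein}
After a $G$-equivariant change of coordinates, $f$ is a Klein polynomial in all
$s$ variables.
\end{proposition}
\begin{proof}
Some partial derivative of $f$ is non-zero on the $X_i$-axis. So $f$ contains a
monomial $X_i^{a_i}X_{j(i)}$, where $j(i)=i$ is allowed, and $a_i\ge2$. These
monomials are distinct for distinct $i$. Since $G/C$ acts freely on the
indices, we can choose them equivariantly.

Take a cycle of the map $j$, and let $I$ be the union of its translates under
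$G$; say there are $b$ of them. Let $f_0$ be the sum of the chosen terms of $f$
for $i\in I$. It is $G$-invariant, and it is a sum of $b$ Klein polynomials in
disjoint sets of variables, all with the same Milnor number $P_0\ge2$. The
group $G$ acts freely on the Milnor fibre of $f_0$ in $\C^I$, whose Euler
characteristic is $1\pm\mu(f_0)\ne0$. Hence
$$|G|-1\ \le\ \mu(f_0)=\prod_{i\in I}\Bigl(\frac1{q_i}-1\Bigr)
\ \le\ \prod_{i=1}^s\Bigl(\frac1{q_i}-1\Bigr)=|G|-1 .$$
Every factor exceeds $1$. So $I$ contains all the indices, $b$ is odd, and
$|G|=P_0^b+1$.

The stabilizer of one cycle has index $b$, and acts freely on the Milnor fibre
of one of the Klein polynomials. So $P_0^b+1\le b(P_0+1)$. If $b>1$, Lemma
\ref{arith}(1) gives $|G|=9$. But then $G$ is cyclic, so $G=C$ and $b=1$. Thus
$f_0$ is a single Klein polynomial.

It remains to pass from $f$ to $f_0$. In the vector space of invariant
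polynomials of weighted degree $1$, those with an isolated critical point form
a connected open set $\Omega$, containing $f$ and $f_0$. All members of
$\Omega$ lie in $\mathfrak m^3$ and have Milnor number $|G|-1$. The algebraic
group of graded $G$-equivariant automorphisms of $\C^s$ acts on $\Omega$. Its
Lie algebra consists of the invariant vector fields of weight $0$. By Lemma
\ref{jac} every orbit is open, so there is only one.
\end{proof}

\begin{theorem}\label{linear}
Every $\Q$HD triple $(\C^{n+1},G,f)$ is, in suitable coordinates, one of those
in Theorem \ref{T1}, with $d\mid n+1$. In particular $n$ is even.
\end{theorem}
\begin{proof}
Linearize $G$. From $1+(-1)^n\mu(f)=|G|>1$ we see that $n$ is even and
$\mu(f)=|G|-1$. If $\mu(f)=1$, then $G=\{\pm1\}$, and the equivariant Morse
lemma gives the case $s=a_1=1$.

Otherwise $|G|\ge3$. The equivariant splitting lemma gives $f=f_1+q$ on
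$\C^s\oplus Y$, with $f_1\in\mathfrak m^3$ and $q$ a non-degenerate quadratic
form. If $\dim Y$ were odd, $G$ would act freely on the quadric $q=1$, of Euler
characteristic $2$. So $\dim Y$ is even and $s$ is odd. By Proposition
\ref{klein} we may take $f_1=\sum X_i^{a_i}X_{i+1}$. By Lemma \ref{mono}, $d$
divides $s$ and $n+1$.

The group $G/C$ permutes the indices freely and respects their cyclic order. So
it acts by the translations by multiples of $k=s/d$, and $a_{i+k}=a_i$. Put
$P=a_1\cdots a_k$ and $N=P^d+1=|G|$. Then $C$ is the subgroup of index $d$ in
$\Delta$. The group $G$ is generated by $C$ and an element $T=D_wU$, for some
$w\in\boldsymbol\mu_N$. The identities \eqref{rel} use only that $k$ and $d$
are odd. They show that $T$ has order $de$, where $e$ is the order of
$w^{N/(P+1)}$, a divisor of $P+1$.

Let $p$ be a prime dividing $d$. An element of order $p$ outside $C$ would
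permute the coordinate lines in $p$-cycles, and so would fix a non-zero vector.
Hence the subgroup of order $p$ in $\langle T\rangle$ lies in
$\langle T^d\rangle$. This gives $p\mid e$, and so $p\mid P+1$.

The $p$-primary part of $T$ lies in a cyclic Sylow $p$-subgroup of $G$, and
generates the non-trivial image of that subgroup in $G/C$. So it generates the
Sylow subgroup. Thus $v_p(de)=v_p(N)$, and Lemma \ref{arith}(2) gives
$v_p(e)=v_p(P+1)$. It follows that $w$ is not a $p$th power in
$\boldsymbol\mu_N$.

Consequently $w$ generates $\boldsymbol\mu_N/\boldsymbol\mu_N^d$. Multiplying
$T$ by an element of $C$, we can make $w$ primitive.
\end{proof}

\begin{corollary}\label{groups}
The $\Q$HD smoothings of a singular $V$ whose total space is a quotient
singularity are exactly those of Theorem \ref{T1}. In even dimension $n$, the
fundamental groups of their Milnor fibres are exactly the groups $G(d,P)$ with
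$d\mid n+1$.
\end{corollary}
\begin{proof}
The total space has an isolated singularity, so it is $\C^{n+1}/G$ with $G$
fixed-point free. Here $G\ne1$, since a singular hypersurface has $\mu>0$. Now
apply Theorem \ref{linear}. Conversely, if $d\mid n+1$, write $n+1=d(2j+1)$.
Take $k=1$, $a_1=P$, and for $Y$ the sum of $j$ copies of
$\C^d\oplus(\C^d)^*$.
\end{proof}

\section{Conjugate smoothings}

Let $d\ge5$ be prime, $k=1$ and $Y=0$. Put $\nu=P+1$, a multiple of $d$. For
$l$ prime to $N$, let $G_l$ be the group defined by $w=\exp(2\pi il/N)$. It
depends only on $l$ modulo $d$, and every non-zero class occurs. The Milnor
fibre is $M_l=M/G_l$, where $M=\{f=1\}$ is defined over $\Q$. So the $M_l$ are
Galois conjugate, and $M_{-l}$ is the complex conjugate of $M_l$. The use of
finite quotients to distinguish conjugate varieties goes back to Serre
\cite{Se}. Theorem \ref{T4} follows from the next result.

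\begin{proposition}
If $M_l$ and $M_{l'}$ are diffeomorphic, then $l'\equiv\pm l$ modulo $d$.
\end{proposition}
\begin{proof}
The normal bundle of $M$ is equivariantly trivialized by $df$. So the
Pontryagin class $p_1(M_l)$ is the image of the class
$p_1(\C^d)\in H^4(G_l;\Z)$ of the defining representation. As $M$ is
$3$-connected, the map $H^4(G_l;\Z)\to H^4(M_l;\Z)$ is injective. A
diffeomorphism therefore gives an isomorphism $\varphi:G_l\to G_{l'}$ matching
the two classes.

The element $T$ acts on the commutator subgroup $\Z/m$ as multiplication by
$-P$, and hence so does $\varphi(T)$. Now $-P$ has order $d$ modulo $m$,
because $d$ is prime, $m>1$, and $m$ is prime to $P+1$. It follows that
$\varphi(T)=D_uU$, where $u=\exp(2\pi it/N)$ and $t\equiv l'$ modulo $d$.

Put $\eta=\exp(2\pi i/d\nu)$. By \eqref{rel}, $T^d$ is the scalar $\eta^{dl}$.
Since $T$ permutes the $d$ coordinate lines cyclically, its eigenvalues are
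$\eta^{l+j\nu}$ for $0\le j<d$. Let $x\in H^2(\langle T\rangle;\Z)$ be the class
of the character $T\mapsto\eta$. Then $x^2$ generates
$H^4(\langle T\rangle;\Z)\cong\Z/d\nu$, and $p_1(\C^d)$ restricts to
$$\sum_{j=0}^{d-1}(l+j\nu)^2x^2
=\Bigl(dl^2+l\nu d(d-1)+\nu^2\sum_j j^2\Bigr)x^2=dl^2x^2 .$$
The same computation for $\varphi(T)$ gives $dt^2x^2$. So $l^2\equiv t^2$ modulo
$\nu$, and hence modulo the prime $d$.
\end{proof}

\section{Toric cones---the invariant cohomology}

Let $(\cZ,G,f)$ be a $\Q$HD triple with $\cZ$ toric. Suppose $G$ commutes with
a subgroup $\C^*$ of the torus acting with positive weights. Then
$Z=(\cZ-\{0\})/\C^*$ is a simplicial projective toric variety of dimension $n$.
It carries a $G$-invariant ample class $h$, which up to sign is the Euler class
of $\cZ-\{0\}\to Z$.

Let $\tilde v_i$ be the primitive generators of the cone of $\cZ$. Their images
$v_i$ generate the rays of the fan of $Z$. Two rays are \emph{adjacent} if they
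span a cone of the fan. Write $A^i=H^{2i}(Z;\R)$.

We recall the following from \cite{Da}. The odd cohomology of $Z$ vanishes. Let
$R$ be the Stanley--Reisner ring of the fan, with one generator $D_i$ for each
ray. Let $E\subset R_1$ be the space of forms $\sum\lambda(v_i)D_i$, with
$\lambda$ linear. Then $R$ is free over $\Sym E$, and $A=R/ER$. Two
consequences will be used.
\begin{enumerate}
\item The dual of $A^1$ is the space of relations $\sum b_iv_i=0$, on which
$D_i$ is the function $b_i$.
\item The kernel of $\Sym^2A^1\to A^2$ is spanned by the products $D_iD_j$ for
non-adjacent pairs $i\neq j$.
\end{enumerate}

\begin{lemma}\label{inv}
$(A^i)^G=\R h^i$ for $0\le i\le n$.
\end{lemma}
\begin{proof}
By the Milnor fibration, the link of $\cZ$ is the union of two copies of
$M\times[0,1]$ along their boundaries. The Stein domain $M$ has handles of
index at most $n$. So, up to homotopy, the link is obtained from $M$ by adding
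cells of dimension at least $n+1$. Thus $H^j(\cZ-\{0\})\to H^j(M)$ is bijective
for $j<n$ and injective for $j=n$.

The Gysin sequence gives $H^{2i}(\cZ-\{0\};\R)=A^i/hA^{i-1}$. Since $M/G$ is a
$\Q$HD, this space has no invariants for $0<2i\le n$. The assertion follows for
$2i\le n$ by induction, and for the other $i$ by Poincar\'e duality.
\end{proof}

\begin{proposition}\label{clique}
Suppose $\rho=\dim A^1\ge2$. Then any set of pairwise adjacent $v_i$ is
linearly independent.
\end{proposition}
\begin{proof}
Let $A^1_0=\{x\in A^1\mid xh^{n-1}=0\}$. By the Hodge index theorem, the
$G$-invariant form $-xyh^{n-2}$ is positive definite on $A^1_0$. Choose an
orthonormal basis $x_1,\dots,x_{\rho-1}$. The class $\sum x_j^2$ is invariant,
so it equals $-ch^2$ for some $c$. Multiplying by $h^{n-2}$ shows that $c>0$.

Thus $\Theta=\sum x_j^2+ch^2$ lies in the kernel of $\Sym^2A^1\to A^2$. As a
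function on the space of relations, $\Theta$ is positive definite. It is also a
linear combination of products $b_ib_j$ over non-adjacent pairs. So the support
of every non-zero relation contains a non-adjacent pair.
\end{proof}

\section{Toric cones---the case of a smooth base}

In this section $(\cZ,G,f)$ and $Z$ are as in Theorem \ref{T2}.

\begin{proposition}\label{three}
$Z$ is $\PP^n$, $(\PP^1)^n$ or $S_6$.
\end{proposition}
\begin{proof}
If $\rho=1$ then $Z=\PP^n$, so assume $\rho\ge2$. Let $\Gamma$ be the full
symmetry group of the fan. By \cite{De}, $\Aut Z$ is generated by $\Gamma$ and
its identity component. Hence $A^\Gamma\subset A^G$. By Lemma \ref{inv}, the
sum of the $D_i$ over any $\Gamma$-orbit of rays is a positive multiple of $h$.
So is $c_1(Z)=\sum D_i$, and $Z$ is Fano.

By \cite[Proposition 3.2]{Ba}, a smooth projective fan has a set of ray
generators with sum zero, all of whose proper subsets span cones. By
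Proposition \ref{clique} this set has two elements, $v$ and $-v$. The class
$c_1(Z)$ takes the value $2$ on the relation $v+(-v)=0$. So every orbit sum is
positive on this relation, and every $\Gamma$-orbit contains $v$ or $-v$. The
set of ray generators is therefore symmetric about the origin.

Voskresenskii and Klyachko \cite{VK} proved that a toric Fano manifold with
this symmetry is a product of projective lines and del Pezzo varieties
$V^{2j}$. The rays of $V^{2j}$ are generated by $\pm e_0,\dots,\pm e_{2j}$,
where $\sum e_i=0$, and $V^2=S_6$. For $j\ge2$ the $e_i$ are pairwise adjacent,
contrary to Proposition \ref{clique}. So $Z=(\PP^1)^a\times S_6^{\,b}$.

If $a$ and $b$ were both positive, the two kinds of factors would give
independent invariants in $A^1$. If $b\ge2$, the sum of the point classes of
the factors $S_6$ would be an invariant of $A^2$ independent of $h^2$. Both
are excluded by Lemma \ref{inv}.
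\end{proof}

Suppose now that $Z=(\PP^1)^n$, so that $\cZ$ is the cone of decomposable
tensors in $(\C^2)^{\otimes n}$. A basis of $A^i$ is indexed by the sets of $i$
factors. By Lemma \ref{inv}, the image $\bar G$ of $G$ in the symmetric group
is transitive on these sets, for every $i$.

\begin{lemma}\label{odd}
If $n\ge3$ is odd, any function with an isolated critical point on this cone
has $\chi(M)\le2$.
\end{lemma}
\begin{proof}
By Siersma's theorem \cite{Si}, $M$ is homotopy equivalent to the wedge of some
$n$-spheres with the Milnor fibre $M_0$ of a general linear form. So
$\chi(M)\le\chi(M_0)$. Now $M_0$ is the complement in $Z$ of a smooth
hyperplane section, whence
$$\chi(M_0)=\int_Z\frac{c(Z)}{1+h}=-\,n!\sum_{i=0}^n\frac{(-2)^i}{i!}.$$
This equals $2$ for $n=3$. For odd $n\ge5$ the sum is at least $1/15$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Theorem \ref{linear} and Proposition \ref{three}, it remains to exclude
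$(\PP^1)^n$ for $n\ge3$. For $n$ odd this is done by Lemma \ref{odd}, because
$|G|\ge n$.

Let $n\ge4$ be even. By the classification of set-transitive groups \cite{BP},
either $\bar G$ contains the alternating group, or $n=6$ and
$\bar G=PGL_2(\mathbb F_5)$. In both cases $\bar G$ contains a tetrahedral
group $B$ whose four-group $B_0$ fixes no factor. In the first case, let $B$
act with orbits of sizes $4$ and $6$. In the second, take any tetrahedral
subgroup of $PSL_2(\mathbb F_5)$, whose point stabilizers have order $10$.

Let $Q$ be a Sylow $2$-subgroup of the inverse image of $B_0$ in $G$. It maps
onto $B_0$. We claim that $Q$ is isomorphic to $B_0$ or to $Q_8$.

Suppose first that the scalar $-1$ is not in $G$. An involution preserving each
factor can be written $g_1\otimes\dots\otimes g_n$ with $g_i^2=1$. If it is not
a scalar, it fixes a non-zero decomposable tensor. So the kernel of
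$G\to\bar G$ has odd order, and $Q\cong B_0$.

Suppose next that $-1\in G$. Any involution $g\in G$ fixes a point of $Z$, by
the holomorphic Lefschetz formula. Then $g$ or $-g$ fixes the line over that
point, so $g=-1$. Thus $Q$ is non-cyclic and has a unique involution, so it is
generalized quaternion. By the Frattini argument, the normalizer of $Q$ in the
inverse image of $B$ maps onto $B$. Hence $Q$ has an automorphism of order $3$,
which forces $Q\cong Q_8$. This proves the claim.

In either case the proper subgroups of $Q$ are cyclic. Choose one factor in
each $Q$-orbit. Its stabilizer is a proper subgroup, so it fixes a point of
that $\PP^1$. Transporting these points along the orbits gives a point of $Z$
fixed by $Q$. But then $Q$ acts faithfully on the line over this point, and so
is cyclic. This is a contradiction.
\end{proof}

\section{Toric cones---the case of abelian symmetry}

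Let $(\cZ,G,f)$ be as in Theorem \ref{T3}. Let $\Lambda$ be the lattice of
one-parameter subgroups, and $\Gamma\subset GL(\Lambda)$ the abelian group
induced by $G$. Since the singularity is isolated, each proper face of the cone
is spanned by part of a basis of $\Lambda$. Simple connectivity means that the
$\tilde v_i$ generate $\Lambda$.

The subgroup $\C^*$ defined by $\sum\tilde v_i$ commutes with $G$. So Section 4
applies, and $G$ acts on $A$ through $\Gamma$. If $\rho=1$, then
$\cZ=\C^{n+1}$ and Theorem \ref{linear} applies. We assume from now on that
$\rho\ge2$.

Let $\tau=\{1,\dots,n\}$ be a maximal cone of the fan, and let $i'$ be the
other ray which completes $\tau-\{i\}$ to a maximal cone. It is adjacent to
every $j\in\tau-\{i\}$. By Proposition \ref{clique}, it is not adjacent to $i$.
So the $2n$ rays $i,i'$ are distinct, and every ray has at least $2n-2$
neighbours.

\begin{lemma}\label{intr}
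If $\Gamma$ is not transitive on the rays, then it has two orbits
$\{1,\dots,n\}$ and $\{1',\dots,n'\}$. The characteristic function of each is
given by a linear form on $\Lambda$. The only non-adjacent pairs are the
$\{i,i'\}$.
\end{lemma}
\begin{proof}
The space $A^1/\R h$ is the quotient of the space of functions on
$\{\tilde v_i\}$ by the linear forms on $\Lambda\otimes\R$. It has no
invariants, so the characteristic function of an orbit is linear. It is
integral because the $\tilde v_i$ generate $\Lambda$.

The complement of each orbit therefore spans a proper face. It has at most $n$
elements, and they are pairwise adjacent. A non-adjacent pair must then meet
every orbit, so there are exactly two orbits. Each has $n$ elements, as there
are at least $2n$ rays. Take $\tau$ to be one of them.
\end{proof}

\begin{lemma}\label{trans}
If $\Gamma$ is transitive and $n\ge3$, then there are $2n$ rays, and each is
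non-adjacent to exactly one other.
\end{lemma}
\begin{proof}
Being abelian, $\Gamma$ acts simply transitively. So $R_1\cong E\oplus A^1$ is
the regular representation. Hence $E$ is a sum of pairwise non-isomorphic real
irreducible representations, none of which occurs in $A^1$. Say $b$ of them
have dimension $2$, and $n-2b$ have dimension $1$. Take invariants in
$$R_2\cong\Sym^2E\ \oplus\ (E\otimes A^1)\ \oplus\ A^2 .$$
The right side gives dimension $(n-b)+0+1$. The left side has a basis
consisting of the $D_i^2$ and the products over adjacent pairs. So there are
$n-b$ orbits of adjacent pairs.

Identify the rays with the elements of $\Gamma$. The orbit of a pair
$\{1,\gamma\}$ accounts for the neighbours $\gamma^{\pm1}$ of $1$. If $b=0$,
every $\gamma$ is an involution, and a ray has only $n<2n-2$ neighbours. So
$b\ge1$, and a ray has at most $2(n-b)\leq 2n-2$ neighbours, hence exactly
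$2n-2$.

It follows that the set of $2n$ rays attached to $\tau$ is the set of all
neighbours of any two rays of $\tau$. Maximal cones with a common wall share at
least two rays. So this set is independent of $\tau$, and contains all the
rays.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose $n\ge3$. By the two lemmas there are $2n$ rays, so $\rho=n$, and the
non-adjacent pairs form a single orbit. The invariants in the kernel of
$\Sym^2A^1\to A^2$ thus have dimension at most $1$. By Lemma \ref{inv},
$\dim(\Sym^2A^1)^\Gamma\le2$. Therefore $A^1_0$ is irreducible over $\R$. Since
$\Gamma$ is abelian, its dimension $n-1$ is at most $2$, and $n=3$.

Now the proof of Lemma \ref{inv} gives $b_2(M)=\rho-1=2$. So
$|G|=\chi(M)\le3$. As there are six rays, we are in the situation of Lemma
\ref{intr}, with $G=\Gamma=\langle g\rangle$ of order $3$.

Let $\Lambda_0$ be the common kernel of the two linear forms in that lemma.
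Each orbit is part of a basis of $\Lambda$, so the differences of its elements
generate $\Lambda_0$. Thus $\Lambda_0$ is a free module of rank one over the
Eisenstein integers, generated by $g\tilde v-\tilde v$ for any ray generator
$\tilde v$. Two such generators differ by a unit $\pm g^j$. So we can choose
$\tilde v$ and $\tilde v'$, in different orbits, such that $g$ fixes
$\tilde v-\tilde v'$ or $\tilde v+\tilde v'$.

In the first case we have the cone over a triangular prism. This has
non-simplicial proper faces, which is impossible. In the second case the six
generators are $e_i$ and $z-e_i$, for a basis $e_1,e_2,e_3,z$ of $\Lambda$. The
dual cone is the cone over the unit cube, so $\cZ$ is the cone over
$(\PP^1)^3$. Then $\chi(M)=3$ contradicts Lemma \ref{odd}.

Hence $n=2$. If $\Gamma$ is intransitive, the difference of the two elements of
either orbit generates $\Lambda_0\cong\Z$. So the $\tilde v_i$ are the vertices
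of a parallelogram. If $\Gamma$ is transitive, it is an abelian subgroup of
$GL(2,\Z)$ of order at least $4$, hence is $(\Z/2)^2$, $\Z/4$ or $\Z/6$. The
$\tilde v_i$ are then the vertices of a parallelogram or of an affine regular
hexagon. Since they generate $\Lambda$, these two polygons give the cones over
the quadric surface and over $S_6\subset\PP^6$.
\end{proof}

\begin{remark}
There are non-toric $\Q$HD triples in higher dimension. Let $d\ge8$ be a power
of $2$, and $\gamma$ a primitive $d$th root of unity. Put
$$\cZ=\Bigl\{\sum\gamma^iX_i^2=0\Bigr\}\subset\C^d,\qquad f=\sum X_i^2,$$
and $T(x)=(x_2,\dots,x_d,-x_1)$. Since $T^d=-1$, the group $\langle T\rangle$
is fixed-point free of order $2d$. The intersection of the two quadrics has
Milnor number $2d-1$, so this is a $\Q$HD triple with $n=d-2$. For $d=4$,
compare \cite[Remark 3.5]{W}.
\end{remark}

\end{document}
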